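\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\GL}{GL(d,\mathbb{R})}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Rigidity via a dense orbit]{Rigidity of fiber bunched cocycles via a dense orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Backes and Sadovskaya that fiber bunched cocycles with H\"older conjugate periodic data over a transitive hyperbolic homeomorphism are cohomologous. The transfer map is written down along one dense orbit, with no use of holonomies, homoclinic points, fixed points or mixing.
\end{abstract}

\maketitle

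\section{Introduction}

Let $f:M\to M$ be a transitive hyperbolic homeomorphism and let $A,B:M\to\GL$ be H\"older continuous. The question considered here is whether the products of $A$ and $B$ over periodic orbits determine if the equation
\begin{equation}\label{eq:coh}
A(x)=P(f(x))B(x)P(x)^{-1},\qquad x\in M,
\end{equation}
has a H\"older solution $P$.

The case $B=\Id$ goes back to Liv\v{s}ic \cite{L1,L2}, and was settled for all matrix cocycles by Kalinin \cite{K}. Pairs of cocycles with equal periodic data were treated by Parry \cite{P} for compact groups and by Schmidt \cite{Sch} under a bounded distortion hypothesis. For fiber bunched matrix cocycles the problem was solved independently by Backes \cite{B} and Sadovskaya \cite{S15}.

These two proofs share a scheme, which is also followed in later extensions \cite{BK,S17,S26}. One builds stable and unstable holonomies and uses them to solve \eqref{eq:coh} on the stable and unstable sets of a fixed point. The closing lemma shows that the two solutions agree at homoclinic points. These points are dense, and the local product structure gives H\"older continuity on them. If there is no fixed point, this solves the equation only for a power of $f$, and a further argument is needed to return to $f$. Finally, non-mixing maps are handled in \cite{B} by spectral decomposition.

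In this paper we prove the main theorem of \cite{B}, under the same hypotheses, by a direct argument. Once the periodic data are equal, we take any point $z$ with dense forward orbit and set
\[
P(f^n(z))=A^n(z)B^n(z)^{-1}.
\]
For $B=\Id$ this is Liv\v{s}ic's construction, and one compares the values at two nearby points $x$ and $f^k(x)$ by closing the orbit segment between them. For general $B$ that comparison is obstructed, because in $P(f^k(x))=A^k(x)P(x)B^k(x)^{-1}$ the matrix $P(x)$ separates the two factors that should cancel. Our observation is that the obstruction disappears if $z$ is first replaced by a periodic point $p$. Any two points of the orbit of $p$ are joined by an orbit segment which winds around many times and has $p$ almost at its midpoint, and at $p$ the separating matrix is the identity. Closing this segment gives a H\"older estimate with constants independent of $p$. It then remains to let $p$ tend to $z$.

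The other ingredients are known. Lemma \ref{lem:compare} is the finite-time form of the estimate behind the holonomies of \cite{BGV,V}, and Lemma \ref{lem:closing} is the Anosov Closing Lemma. The device of cutting a closed orbit in the middle, as in \eqref{eq:cut} below, is applied to homoclinic orbits in \cite{B,S15}. We prove both lemmas, the second in an appendix, so that no outside result is needed.

\section{Definitions and Statement}

Throughout, $M$ is a compact metric space and $f:M\to M$ is a homeomorphism. It is \emph{transitive} if some point has a dense forward orbit. We write $W^s_\varepsilon(x)$ for the set of $y$ such that $\dist(f^n(x),f^n(y))\le\varepsilon$ for every $n\ge0$, and $W^u_\varepsilon(x)$ for the corresponding set for $f^{-1}$.

\begin{definition}\label{def:hyp}
The map $f$ is \emph{hyperbolic} if, for some $C_1,\lambda,\varepsilon,\tau>0$ and all $x\in M$ and $n\ge 0$,
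\begin{itemize}
\item $\dist(f^n(y),f^n(z))\le C_1e^{-\lambda n}\dist(y,z)$ when $y,z\in W^s_\varepsilon(x)$;
\item $\dist(f^{-n}(y),f^{-n}(z))\le C_1e^{-\lambda n}\dist(y,z)$ when $y,z\in W^u_\varepsilon(x)$;
\item when $\dist(x,y)<\tau$, the sets $W^s_\varepsilon(x)$ and $W^u_\varepsilon(y)$ meet in exactly one point $[x,y]$, which is a continuous function of $(x,y)$.
\end{itemize}
\end{definition}

The \emph{cocycle} generated by $A:M\to\GL$ is given by $A^0(x)=\Id$ and
\[
A^n(x)=A(f^{n-1}(x))\cdots A(f(x))A(x),\qquad A^{-n}(x)=A^n(f^{-n}(x))^{-1}
\]
for $n\ge1$. Thus $A^{m+n}(x)=A^m(f^n(x))A^n(x)$ for all $m,n\in\mathbb Z$. We use the operator norm, and call $A$ \emph{$\alpha$-H\"older} if $\|A(x)-A(y)\|\le C_2\dist(x,y)^\alpha$ for some $C_2$ and all $x,y$. By compactness, $x\mapsto A(x)^{-1}$ is then bounded and $\alpha$-H\"older as well.

\begin{definition}
An $\alpha$-H\"older map $A:M\to\GL$ is \emph{fiber bunched} if there are $C_3>0$ and $0<\theta<\alpha\lambda$ with
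\begin{equation}\label{eq:fb}
\|A^n(x)\|\,\|A^n(x)^{-1}\|\le C_3e^{\theta n}\qquad\text{for all }x\in M,\ n\ge0.
\end{equation}
\end{definition}

\begin{theorem}[Backes \cite{B}; see also Sadovskaya \cite{S15}]\label{thm:main}
Suppose that $f$ is bi-Lipschitz, transitive and hyperbolic, and that $A,B:M\to\GL$ are $\alpha$-H\"older and fiber bunched. The following are equivalent.
\begin{enumerate}
\item[(a)] Equation \eqref{eq:coh} has an $\alpha$-H\"older solution $P:M\to\GL$.
\item[(b)] There is an $\alpha$-H\"older map $Q:M\to\GL$ such that
\[
A^n(p)=Q(p)B^n(p)Q(p)^{-1}\quad\text{whenever }f^n(p)=p.
\]
\end{enumerate}
\end{theorem}

From now on $f$, $A$ and $B$ are as in the theorem. We take one $\theta$ for both cocycles and fix a number $\gamma$ with
\[
\theta/\alpha<\gamma<\lambda .
\]

\section{Comparing products along nearby orbits}

Fiber bunching is used only through the following estimate.

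\begin{lemma}\label{lem:compare}
There is $C_4>0$ such that, for all $x,y\in M$, $k\ge0$ and $0\le r\le1$, and for either choice of sign, the inequalities
\[
\dist(f^{\pm j}(x),f^{\pm j}(y))\le re^{-\gamma j},\qquad 0\le j\le k,
\]
imply $\|A^{\pm k}(x)^{-1}A^{\pm k}(y)-\Id\|\le C_4r^\alpha$, and the same bound for $B$.
\end{lemma}

\begin{proof}
Take the sign $+$. The matrices $D_j=A^j(x)^{-1}A^j(y)$ satisfy $D_0=\Id$ and $D_{j+1}=(\Id+E_j)D_j$, where
\[
E_j=A^j(x)^{-1}\bigl(A(f^j(x))^{-1}A(f^j(y))-\Id\bigr)A^j(x).
\]
By \eqref{eq:fb} and H\"older continuity, $\|E_j\|$ is at most a constant times $r^\alpha e^{(\theta-\alpha\gamma)j}$ for $j<k$. Since $\theta<\alpha\gamma$, we get $\sum_{j<k}\|E_j\|\le Sr^\alpha$ with $S$ independent of $x,y,k,r$. Hence
\[
\|D_k-\Id\|\le\prod_{j<k}(1+\|E_j\|)-1\le e^{Sr^\alpha}-1\le e^Sr^\alpha .
\]
For the sign $-$, note that $(A^{-n})_n$ is a cocycle over $f^{-1}$ which satisfies \eqref{eq:fb} and has the $\alpha$-H\"older generator $x\mapsto A(f^{-1}(x))^{-1}$. The same argument applies to it, and to $B$.
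\end{proof}

\section{Constructing the conjugacy on periodic orbits}\label{sec:periodic}

If (a) holds, then (b) holds with $Q=P$. Assume (b), and put $\tilde B(x)=Q(f(x))B(x)Q(x)^{-1}$. This map is $\alpha$-H\"older because $f$ is Lipschitz. Since $\tilde B^n(x)=Q(f^n(x))B^n(x)Q(x)^{-1}$, it is fiber bunched with the same $\theta$, and its periodic data equal those of $A$. If $P$ solves \eqref{eq:coh} for $A$ and $\tilde B$, then $PQ$ solves it for $A$ and $B$. So, as in \cite{B,S15}, we may assume that
\begin{equation}\label{eq:equal}
A^n(p)=B^n(p)\quad\text{whenever }f^n(p)=p.
\end{equation}

We need the classical closing lemma (compare \cite[\S6.4]{KH}), and only for long orbit segments. The appendix derives it from Definition \ref{def:hyp}.

\begin{lemma}[Anosov Closing Lemma]\label{lem:closing}
There are $C_5,\delta_0>0$ and $n_0\ge1$ with the following property. If $n\ge n_0$ and $\delta=\dist(x,f^n(x))<\delta_0$, then there is a point $q=f^n(q)$ with
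\[
\dist(f^j(x),f^j(q))\le C_5\,\delta\, e^{-\lambda\min\{j,n-j\}},\qquad 0\le j\le n.
\]
\end{lemma}

We decrease $\delta_0$ so that $C_5\delta_0\le1$, and define
\[
\Phi_j(x)=A^j(x)B^j(x)^{-1},\qquad x\in M,\ j\in\mathbb Z.
\]
The next proposition is the main step. Its constants do not depend on the period.

\begin{proposition}\label{prop:key}
There is $C_6>0$ such that, for every periodic point $p$ and all $m,n\ge0$ with $\delta=\dist(f^m(p),f^n(p))<\delta_0$,
\begin{equation}\label{eq:key}
\|\Phi_m(p)-\Phi_n(p)\|\le C_6\,\|\Phi_n(p)\|\,\delta^\alpha .
\end{equation}
\end{proposition}

\begin{proof}
Let $N$ be the period of $p$, and write $x=f^n(p)$ and $y=f^m(p)$. Put
\[
k=LN-n,\qquad l=LN+m,
\]
where the integer $L$ is so large that $k\ge n_0$ and $\lambda k\ge\gamma l$. This is possible because $\gamma<\lambda$. Then $k\le l$, $x=f^{-k}(p)$ and $y=f^l(p)$.

We have $A^{j+N}(p)=A^j(p)A^N(p)$ for all $j\in\mathbb Z$, and likewise for $B$. By \eqref{eq:equal}, the sequence $(\Phi_j(p))_{j\in\mathbb Z}$ therefore has period $N$. In particular,
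\begin{equation}\label{eq:wind}
\begin{aligned}
\Phi_n(p)&=\Phi_{-k}(p)=A^{k}(x)^{-1}B^{k}(x),\\
\Phi_m(p)&=\Phi_{l}(p)=A^{-l}(y)^{-1}B^{-l}(y).
\end{aligned}
\end{equation}

Apply Lemma \ref{lem:closing} to the segment from $x$ to $f^{k+l}(x)=y$, and let $q=f^{k+l}(q)$ be the resulting point. For $0\le j\le l$ we have $\lambda(k+l-j)\ge\lambda k\ge\gamma j$, so
\begin{equation}\label{eq:shadow}
\dist(f^j(x),f^j(q))\le C_5\delta e^{-\gamma j},\qquad
\dist(f^{-j}(y),f^{-j}(q))\le C_5\delta e^{-\gamma j}.
\end{equation}
Moreover $A^k(q)=A^{k+l}(f^{-l}(q))A^{-l}(q)$, and likewise for $B$. Thus \eqref{eq:equal} at the periodic point $f^{-l}(q)$ gives
\begin{equation}\label{eq:cut}
A^k(q)^{-1}B^k(q)=A^{-l}(q)^{-1}B^{-l}(q).
\end{equation}
Call this matrix $R$. By \eqref{eq:wind},
\begin{align*}
\Phi_m(p)&=\bigl[A^{-l}(y)^{-1}A^{-l}(q)\bigr]\;R\;\bigl[B^{-l}(q)^{-1}B^{-l}(y)\bigr],\\
R&=\bigl[A^{k}(q)^{-1}A^{k}(x)\bigr]\;\Phi_n(p)\;\bigl[B^{k}(x)^{-1}B^{k}(q)\bigr].
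\end{align*}
By \eqref{eq:shadow} and Lemma \ref{lem:compare}, each of the four bracketed matrices is within $\eta=C_4(C_5\delta)^\alpha\le C_4$ of the identity. Substituting the second line into the first, we obtain
\[
\|\Phi_m(p)-\Phi_n(p)\|\le\bigl((1+\eta)^4-1\bigr)\|\Phi_n(p)\|\le4(1+C_4)^3\,\eta\,\|\Phi_n(p)\|,
\]
which is \eqref{eq:key}.
\end{proof}

\section{Finishing the proof of the theorem}

Choose $z$ whose forward orbit $\mathcal O=\{f^n(z):n\ge0\}$ is dense. Every set $f^n(\mathcal O)$ is dense too, so $z$ returns arbitrarily close to itself at arbitrarily large times. By Lemma \ref{lem:closing}, $z$ is a limit of periodic points.

For fixed $m$ and $n$, both sides of \eqref{eq:key} are continuous in $p$ and the condition $\delta<\delta_0$ is open. Hence Proposition \ref{prop:key} holds with $z$ in place of $p$. It follows that
\[
P(f^n(z))=\Phi_n(z),\qquad n\ge0,
\]
is a well-defined map on $\mathcal O$, and that
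\begin{equation}\label{eq:holder}
\|P(y)-P(x)\|\le C_6\|P(x)\|\dist(x,y)^\alpha
\quad\text{if }x,y\in\mathcal O,\ \dist(x,y)<\delta_0 .
\end{equation}
Finitely many open balls of radius $\delta_0$ with centers in $\mathcal O$ cover $M$. Applying \eqref{eq:holder} with $x$ among these centers shows that $P$ is bounded. Then \eqref{eq:holder} shows that $P$ is $\alpha$-H\"older on $\mathcal O$, so it extends to an $\alpha$-H\"older matrix-valued map on $M$.

Exchanging $A$ and $B$ replaces $\Phi_n(z)$ by its inverse. So $P(x)^{-1}$ is also bounded on $\mathcal O$, and the extension takes values in $\GL$. Finally, $P(f(x))B(x)=A(x)P(x)$ holds on $\mathcal O$ by the definition of $\Phi_n$, and on $M$ by continuity. This proves Theorem \ref{thm:main}. \qed

\begin{remark}
Hyperbolicity entered only through Lemma \ref{lem:closing}. The theorem therefore holds for every transitive bi-Lipschitz homeomorphism of a compact metric space that satisfies the conclusion of that lemma, with fiber bunching measured against the rate $\lambda$ appearing there. Finite dimension was not used either, so the proof also applies to invertible operators on a Banach space, the setting of \cite{S17}. The papers \cite{S15,S17} contain refinements that go beyond Theorem \ref{thm:main} and are not reproved here, such as pointwise bunching rates and conjugacies of the periodic data that are H\"older at one point only.
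\end{remark}

\appendix

\section{Closing long orbit segments}

The closing lemma is usually quoted for diffeomorphisms. For completeness we check it in the setting of Definition \ref{def:hyp}; no novelty is claimed for it.

\begin{proof}[Proof of Lemma \ref{lem:closing}]
We first find $K>0$ and $\delta_0\in(0,\tau)$ such that, if $\delta=\dist(x,y)<\delta_0$ and $w=[x,y]$, then for all $j\ge0$
\begin{equation}\label{eq:bracket}
\dist(f^j(w),f^j(x))\le K\delta e^{-\lambda j},\qquad
\dist(f^{-j}(w),f^{-j}(y))\le K\delta e^{-\lambda j}.
\end{equation}
Fix $s\ge1$ with $C_1e^{-\lambda s}\le1/2$, and let $\Lambda$ be a Lipschitz constant for $f^s$. The bracket is continuous, $[y,y]=y$ and $M$ is compact, so for $\delta_0$ small enough we have $f^s(w)\in W^u_\varepsilon(f^s(y))$. Then
\begin{align*}
2\dist(w,y)&\le\dist(f^s(w),f^s(y))\le\dist(f^s(w),f^s(x))+\Lambda\delta\\
&\le\dist(w,x)+\Lambda\delta\le\dist(w,y)+(1+\Lambda)\delta .
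\end{align*}
So $w$ is within $(2+\Lambda)\delta$ of both $x$ and $y$, and \eqref{eq:bracket} holds with $K=C_1(2+\Lambda)$.

Choose $n_0\ge2$ with $2Ke^{-\lambda\lfloor n_0/2\rfloor}\le1/2$. Let $n\ge n_0$ and $a=\lfloor n/2\rfloor$. Consider an $n$-periodic sequence $(u_j)_{j\in\mathbb Z}$ in $M$ such that $f(u_{j-1})=u_j$ except possibly when $j\equiv t \pmod n$. Call $\eta=\dist(u_t,f(u_{t-1}))$ its \emph{jump}. If $\eta<\delta_0$, put $w=[u_t,f(u_{t-1})]$ and define a new $n$-periodic sequence by $u'_{t+j}=f^j(w)$ for $-a\le j<n-a$. By \eqref{eq:bracket},
\[
\dist(u'_{t+j},u_{t+j})\le K\eta e^{-\lambda|j|},\qquad -a\le j<n-a.
\]
The new sequence is of the same kind, with $t-a$ in place of $t$. Both $f^{-a}(w)$ and $f^{n-a}(w)$ are within $K\eta e^{-\lambda a}$ of $u_{t-a}=u_{t+n-a}$, so the new jump is at most $2Ke^{-\lambda a}\eta\le\eta/2$.

Now let $\delta=\dist(x,f^n(x))<\delta_0$. Start from the sequence with $u_j=f^j(x)$ for $0\le j<n$, whose jump is $\delta$, and repeat this operation. The first step moves $u_j$ by at most $K\delta e^{-\lambda\min\{j,n-j\}}$. The subsequent jumps sum to at most $4K\delta e^{-\lambda a}$, so all later steps together move it by at most $4K^2\delta e^{-\lambda a}$. The sequences thus converge, and since the jumps tend to zero, the limit is the orbit $(f^j(q))_j$ of a point $q=f^n(q)$. As $a\ge\min\{j,n-j\}$, the required bound holds for $0\le j<n$ with constant $K+4K^2$. For $j=n$, use $\dist(f^n(x),q)\le\delta+\dist(x,q)$. We may therefore take $C_5=1+K+4K^2$.
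\end{proof}

\end{document}
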